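\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm,mathtools}

\newcommand{\op}[1]{\prescript{o}{}{#1}}
\newcommand{\pp}[1]{\prescript{p}{}{#1}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ereals}{\overline{\mathbb{R}}}
\newcommand{\rats}{\mathbb{Q}}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Direct constructions of optional and predictable projections of normal integrands and convex-valued processes}
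\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Kiiski and Perkki\"o that a normal integrand with local integrable lower bounds has unique optional and predictable projections, and that these are normal integrands of the same class. The projection is written down explicitly: one projects the infima of the integrand over dyadic cubes and takes a supremum. Neither Lipschitz regularizations nor section theorems for set-valued processes are needed. Their other two main theorems, on measurable integrands and on convex-valued processes, receive short proofs as well. The projection of a convex-valued process is expressed through its nearest point mapping.
\end{abstract}

\section{Introduction}

In stochastic optimization, the objects that have to be conditioned on the available information are often functions or sets. Conditional expectations of such objects go back to \cite{bis73,de76,hu77}, and more general existence theorems are given in \cite{thi81,tru91,chs03}. Kiiski and Perkki\"o \cite{kp17} carried the theory over to continuous time, where optional and predictable projections take the place of conditional expectations. Their central result \cite[Theorem~11]{kp17} says that the projections of a normal integrand with local integrable lower bounds are again such integrands.

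The difficulty is that the projection of a process is determined only up to an evanescent set, while lower semicontinuity involves uncountably many points at once. The proof in \cite{kp17} first constructs the projection as a merely measurable function and then recovers its regularity. It proves section theorems for set-valued processes by capacitability, derives a monotone convergence theorem for integrands, and gets existence from a monotone class argument. Two further section arguments show that Lipschitz continuity is preserved, and a double limit of localized Lipschitz regularizations finishes the proof. We know of no other proof in continuous time. The later treatment of conditional expectations in \cite[Section~2.1]{pp22} also goes through Lipschitz regularizations.

This article starts instead from the formula
\[
\op h(x)=\sup_{U\ni x}\op{\Big[\inf_U h\Big]},
\]
where $U$ runs through a countable family of open cubes. Only countably many ordinary projections appear, and the right side is a normal integrand whichever versions of them are chosen. One application of monotone convergence for ordinary processes shows that it is the projection. The closest precursor is the scalarization of Korf and Wets \cite{kw00,kw01}, who describe a random lower semicontinuous function by its infima over countably many balls and use this to obtain a lower semicontinuous conditional expectation. Monotone convergence along shrinking neighborhoods appears already in Wald \cite{wal49}. Our point is that these ideas suffice in continuous time, where they replace the whole chain of results described above.

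Section~\ref{sec:pre} fixes the terminology and lists the textbook facts that we use. Section~\ref{sec:cmp} contains a comparison lemma that settles all questions of uniqueness. For conditional expectations, such uniqueness results are in \cite{de76,thi81}. In Section~\ref{sec:int}, we define projections of integrands and reprove \cite[Theorem~7]{kp17} on measurable integrands. There the simplification lies in the lemma; existence is the usual monotone class argument, as in \cite{sy78,kp17}. The main theorem is proved in Section~\ref{sec:normal}, without using that result.

In Section~\ref{sec:convex}, we prove the remaining main result \cite[Theorem~19]{kp17}, on convex-valued processes. The original proof relies on the normality theorem, on results about recession functions and epi-projections, and on a duality theorem of Truffert \cite{tru91}. We project the nearest points to rational vectors and need none of these. Such selections are familiar from Castaing representations \cite[Chapter~14]{rw98}. For ordinary expectations, a formula of the same type follows from the results of B\`ui and Combettes on integrals of resolvents \cite[Theorem~3.5]{bc23}.

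\section{Integrands and projections of processes}\label{sec:pre}

The setting and all the definitions are those of \cite{kp17}. Let $(\Omega,\F,(\F_t)_{t\ge0},P)$ satisfy the usual hypotheses. We write $\O$ and $\P$ for the optional and predictable $\sigma$-algebras, $\T$ for the stopping times and $\T_p$ for the predictable times. Processes are $\F\otimes\B(\reals_+)$-measurable, and $\S$ stands for a sub-$\sigma$-algebra of $\F\otimes\B(\reals_+)$. We omit $\S$ from the terminology when it is the whole $\sigma$-algebra. We set $0\cdot(\pm\infty)=0$ and $\infty-\infty=+\infty$.

An {\em $\S$-integrand} is an $\S\otimes\B(\reals^d)$-measurable function $h:\Omega\times\reals_+\times\reals^d\to\ereals$. Its value along an $\reals^d$-valued process $w$ is the process $h(w)$ given by $h_t(w_t(\omega),\omega)$. We mostly suppress $(\omega,t)$. A set is {\em evanescent} if it lies in $N\times\reals_+$ for a $P$-null set $N$. Relations between processes, integrands or set-valued processes are meant outside an evanescent set. In the case of integrands, this set may not depend on $x\in\reals^d$.

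A set-valued process $\Gamma$ is {\em $\S$-measurable} if $\{\Gamma\cap O\neq\emptyset\}\in\S$ for all open $O$. A {\em normal $\S$-integrand} is a function $h$ whose epigraph
\[
\epi h=\{(x,\alpha)\in\reals^d\times\reals\mid h(x)\le\alpha\}
\]
is a closed-valued $\S$-measurable process. In particular, $h$ is then lower semicontinuous in $x$. Normal $\S$-integrands are $\S$-integrands, and a countable supremum of them is a normal $\S$-integrand \cite[Corollary~14.34 and Proposition~14.44]{rw98}. Neither fact requires completeness of $\S$.

A process $v$ with values in $\ereals$ or $\reals^d$ is {\em $\T$-integrable} if $E[|v_\tau|\one_{\{\tau<\infty\}}]<\infty$ for all $\tau\in\T$. Let $v$ be $\ereals$-valued and {\em quasi-integrable}, by which we mean that $v^+$ or $v^-$ is $\T$-integrable. Its optional projection $\op v=\op{[v^+]}-\op{[v^-]}$ is the unique optional process with
\[
\op v_\tau\one_{\{\tau<\infty\}}=E[v_\tau\one_{\{\tau<\infty\}}\mid\F_\tau]\quad\text{a.s. for all }\tau\in\T;
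\]
see \cite[Theorem~VI.43]{dm82}. Vector-valued processes are projected componentwise. An inequality between optional processes holds as soon as it holds almost surely at each bounded stopping time \cite[Theorem~4.10]{hwy92}. Thus the projections of quasi-integrable processes inherit the following standard rules from conditional expectations.
\begin{enumerate}
\item[(P1)] If $v\le v'$ on a set $A\in\O$, then $\op v\le\op{v'}$ on $A$. Hence the same is true of equalities.
\item[(P2)] If $v^\nu\nearrow v$ and the first term has a $\T$-integrable negative part, then $\op{[v^\nu]}\nearrow\op v$.
\item[(P3)] If $v$ is $\T$-integrable, then $\op v$ is real-valued and $\T$-integrable.
\item[(P4)] If $v,v'$ are real-valued and $\T$-integrable and $a$ is bounded and optional, then $\op{[av+v']}=a\,\op v+\op{v'}$ and $\op a=a$.
\end{enumerate}

The predictable projection $\pp v$ is defined with $\P$, $\T_p$ and $\F_{\tau-}$ in place of $\O$, $\T$ and $\F_\tau$, and it obeys the same rules. Our proofs use nothing else about the projections. We therefore write them out in the optional case; this change of symbols turns each of them into a proof of the predictable case.

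\section{A comparison lemma}\label{sec:cmp}

A set $\H$ of $\reals^d$-valued $\S$-measurable processes is {\em $\S$-discretely dense} if, for each $\S$-measurable $w$, there are $w^1,w^2,\ldots\in\H$ such that the sets $\{w=w^\nu\}$ cover $\Omega\times\reals_+$. The bounded $\S$-measurable processes form such a set, as one sees by taking $w^\nu=\one_{\{|w|\le\nu\}}w$.

We need the classical measurable selection theorem of von Neumann and Aumann in the following form.
\begin{enumerate}
\item[(S)] Let $(Z,\Sigma,\mu)$ be a probability space, $X$ a Polish space and $D\in\Sigma\otimes\B(X)$. If the projection of $D$ to $Z$ is not contained in a $\mu$-null set, then there is a $\Sigma$-measurable $\xi:Z\to X$ with $\mu(\{z\mid(z,\xi(z))\in D\})>0$.
\end{enumerate}
This is \cite[Theorems~III.22 and III.23]{cv77} applied to the completion of $\Sigma$, with the selection then modified on a null set.

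\begin{lemma}\label{lem:cmp}
Let $g$ and $g'$ be $\S$-integrands and let $\H$ be $\S$-discretely dense. If $g(w)\le g'(w)$ for every $w\in\H$, then $g\le g'$.
\end{lemma}
\begin{proof}
Let $D=\{(\omega,t,x)\mid g_t(x,\omega)>g'_t(x,\omega)\}$ and suppose that its projection to $\Omega$ is not null. By (S), there are random variables $\sigma$ in $\reals_+$ and $\xi$ in $\reals^d$ such that $(\omega,\sigma(\omega),\xi(\omega))\in D$ with positive probability. Let $\mu$ be the law of $\omega\mapsto(\omega,\sigma(\omega))$ on $\S$. Every set of $\S$ that contains the projection of $D$ to $\Omega\times\reals_+$ has positive $\mu$-measure. By (S) again, there is an $\S$-measurable $w$ with $\mu(\{g(w)>g'(w)\})>0$. But this set is covered by countably many sets $\{g(w^\nu)>g'(w^\nu)\}$ with $w^\nu\in\H$. These are evanescent and hence $\mu$-null, a contradiction.
\end{proof}

The time $\sigma$ need not be a stopping time. This is why the set-valued section theorems of \cite{kp17} can be dispensed with.

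\section{Projections of measurable integrands}\label{sec:int}

For an integrand $h$, let $\Lambda^\O_h$ consist of the optional $w$ such that $h(w)^+$ or $h(w)^-$ is $\T$-integrable. Let $\Lambda^\P_h$ consist of the predictable $w$ such that $h(w)^+$ or $h(w)^-$ is $\T_p$-integrable.

\begin{definition}
An {\em optional projection} of an integrand $h$ is an $\O$-integrand $\op h$ with $(\op h)(w)=\op{[h(w)]}$ for all $w\in\Lambda^\O_h$. A {\em predictable projection} of $h$ is a $\P$-integrand $\pp h$ with $(\pp h)(w)=\pp{[h(w)]}$ for all $w\in\Lambda^\P_h$.
\end{definition}

The following is \cite[Theorem~7]{kp17}. It is not used in Section~\ref{sec:normal}.

\begin{theorem}\label{thm:int}
An integrand $h$ has exactly one optional projection whenever some subset of $\Lambda^\O_h$ is $\O$-discretely dense. It has exactly one predictable projection whenever some subset of $\Lambda^\P_h$ is $\P$-discretely dense.
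\end{theorem}
\begin{proof}
Lemma~\ref{lem:cmp} gives uniqueness. Let $\K$ be the set of bounded integrands $f$ for which some bounded $\O$-integrand $\hat f$ satisfies $\hat f(w)=\op{[f(w)]}$ for all optional $w$. By (P4), $\K$ is a vector space that contains $f=\one_A\one_C$ for all $A\in\F\otimes\B(\reals_+)$ and $C\in\B(\reals^d)$, with $\hat f=\op{[\one_A]}\one_C$. If $f^\nu\in\K$ and $0\le f^\nu\nearrow f\le M$ for a constant $M$, then $f\in\K$ by (P1) and (P2), with $\hat f=(0\vee\sup_\nu\hat f^\nu)\wedge M$. By the monotone class theorem, $\K$ contains all bounded integrands.

Now let $f^\nu_\pm=h^\pm\wedge\nu$ and $k_\pm=\sup_\nu\hat f^\nu_\pm$. By (P2), $k_\pm(w)=\op{[h(w)^\pm]}$ for all optional $w$. Hence $k_+-k_-$ is an optional projection of $h$.
\end{proof}

\section{Projections of normal integrands}\label{sec:normal}

\begin{definition}
An integrand $h$ is of {\em class $(C)$} if $\reals^d$ is covered by countably many open sets $B^i$, each of which admits a $\T$-integrable process $m^i$ with $h\ge m^i$ on $B^i$. {\em Class $(C_p)$} is defined in the same way with $\T_p$-integrable $m^i$.
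\end{definition}

For $x\in\reals^d$ and $\nu=1,2,\dots$, consider the open {\em dyadic cube}
\[
U_\nu(x)=2^{-\nu}\big(\lfloor2^\nu x\rfloor+(-1,1)^d\big),
\]
where the integer part is taken componentwise. There are countably many dyadic cubes in all, and the sets $\{x\mid U_\nu(x)=U\}$ are Borel. For each $x$, the sequence $(U_\nu(x))_{\nu=1}^\infty$ is a decreasing neighborhood base at $x$.

Given a normal integrand $h$ and a dyadic cube $U$, let
\[
h^U=\inf_{x\in U}h(x).
\]
This process is measurable, since $h^U<\alpha$ exactly when $\epi h$ meets the open set $U\times(-\infty,\alpha)$. Let $\U$ and $\U_p$ be the families of dyadic cubes $U$ for which $(h^U)^-$ is $\T$-integrable and $\T_p$-integrable, respectively.

We can now prove the main theorem. It is \cite[Theorem~11]{kp17}, including existence and uniqueness among all $\O$- or $\P$-integrands, together with a formula.

\begin{theorem}\label{thm:main}
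A normal integrand $h$ of class $(C)$ has a unique optional projection. It is a normal $\O$-integrand of class $(C)$, given by
\begin{equation}\label{eq:main}
\op h(x)=\sup\{\op{[h^U]}\mid x\in U\in\U\}.
\end{equation}
A normal integrand $h$ of class $(C_p)$ has a unique predictable projection. It is a normal $\P$-integrand of class $(C_p)$, given by
\[
\pp h(x)=\sup\{\pp{[h^U]}\mid x\in U\in\U_p\}.
\]
\end{theorem}
\begin{proof}
Since $h$ is of class $(C)$, each $x$ satisfies $U_\nu(x)\in\U$ for all large $\nu$. In particular, $\U$ covers $\reals^d$. Every bounded set is covered by finitely many members of $\U$, so $\Lambda^\O_h$ contains the bounded optional processes. Uniqueness thus follows from Lemma~\ref{lem:cmp}.

Let $k(x)$ be the right side of \eqref{eq:main}. Then $k=\sup_{U\in\U}k_U$, where $k_U$ equals $\op{[h^U]}$ on $U$ and $-\infty$ elsewhere. The epigraph
\[
\epi k_U=\big((\reals^d\setminus U)\times\reals\big)\cup\{(x,\alpha)\mid\alpha\ge\op{[h^U]}\}
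\]
is the union of two closed-valued $\O$-measurable processes. Hence each $k_U$ is a normal $\O$-integrand, and so is $k$. Since $k\ge-\op{[(h^U)^-]}$ on each $U\in\U$, (P3) shows that $k$ is of class $(C)$.

It remains to show that $k(w)=\op{[h(w)]}$ for $w\in\Lambda^\O_h$. For $U\in\U$, we have $h^U\le h(w)$ on the optional set $\{w\in U\}$, so $\op{[h^U]}\le\op{[h(w)]}$ there by (P1). As $\U$ is countable, $k(w)\le\op{[h(w)]}$.

The countably many optional sets $A=\{U_n(w)=V\}$, with $n\ge1$ and $V\in\U$, cover $\Omega\times\reals_+$. It is therefore enough to prove the converse inequality on one such set. By lower semicontinuity of $h$, the processes
\[
v^\nu=\one_A\,h^{U_\nu(w)},\qquad\nu\ge n,
\]
increase from $\one_Ah^V$ to $\one_Ah(w)$. For each $\nu\ge n$, the optional sets $A\cap\{U_\nu(w)=U\}$ with $U\in\U$ partition $A$, because every dyadic cube inside $V$ belongs to $\U$. On such a set, $v^\nu=h^U$ and $w\in U$, so (P1) gives $\op{[v^\nu]}=\op{[h^U]}\le k(w)$ there. By (P1) and (P2),
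\[
\op{[h(w)]}=\op{[\one_Ah(w)]}=\sup_{\nu\ge n}\op{[v^\nu]}\le k(w)\quad\text{on }A.\qedhere
\]
\end{proof}

The next example shows why the formula uses infima over cubes instead of values at points. A similar example is given in \cite[Section~2.1]{pp22}. As usual, $\delta_C$ is the function that is $0$ on $C$ and $+\infty$ elsewhere.

\begin{example}
Let $h=\delta_{\{\xi\}}$, where $\xi$ is an $\F_0$-measurable random vector with an atomless law. For each fixed $x$, the process $h(x)$ is indistinguishable from $+\infty$, so the projections $\op{[h(x)]}$ carry no information about $\xi$. In contrast, $\op{[h^U]}=\delta_U(\xi)$, and \eqref{eq:main} returns $\op h=h$.
\end{example}

\section{Projections of convex-valued processes}\label{sec:convex}

A {\em selection} of a set-valued process $\Gamma$ is a process $u$ with $u\in\Gamma$. One calls $\Gamma$ {\em $\T$-integrable} or {\em $\T_p$-integrable} when one of its selections is.

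\begin{definition}
The {\em optional projection} $\op\Gamma$ of a measurable closed-valued process $\Gamma$ is, when it exists, the smallest $\O$-measurable closed-valued process that contains $\op u$ for each $\T$-integrable selection $u$ of $\Gamma$. The {\em predictable projection} $\pp\Gamma$ is defined in the same way with $\P$, $\pp u$ and $\T_p$.
\end{definition}

We write $f^*(y)=\sup_x\{x\cdot y-f(x)\}$ for the conjugate, so that $\delta_C^*$ is the support function of $C$. For a nonempty closed convex $C\subseteq\reals^d$, let $J_C(x)$ be the point of $C$ nearest to $x$. The mapping $J_C$ is monotone and $1$-Lipschitz, and $x-J_C(x)$ is the gradient of $\frac12\operatorname{dist}(x,C)^2$; see \cite[Theorem~2.26 and Corollary~12.20]{rw98}. Moreover,
\begin{equation}\label{eq:supp}
y\cdot J_C(\nu y)\nearrow\delta^*_C(y)\quad\text{as }\nu\to\infty.
\end{equation}
Indeed, the sequence is at most $\delta_C^*(y)$, and it is nondecreasing because $J_C$ is monotone. For $c\in C$, expanding $|J_C(\nu y)-\nu y|^2\le|c-\nu y|^2$ gives $y\cdot J_C(\nu y)\ge y\cdot c-|c|^2/(2\nu)$.

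If $\Gamma$ is a measurable process with nonempty closed convex values, then $\operatorname{dist}(x,\Gamma)$ is measurable for each $x$. By the gradient formula, so is $J_\Gamma(x)$. Being continuous in $x$, the mapping $J_\Gamma$ is jointly measurable.

The following theorem contains \cite[Theorem~19]{kp17}. Uniqueness of the projections is immediate from their definition.

\begin{theorem}\label{thm:convex}
Let $\Gamma$ be a measurable closed convex-valued process. If $\Gamma$ is $\T$-integrable, then $\op\Gamma$ exists and
\[
\op\Gamma=\cl\co\{\op{[J_\Gamma(q)]}\mid q\in\rats^d\},\qquad
\delta^*_{\op\Gamma}=\op{(\delta_\Gamma^*)},\qquad
\delta_{\op\Gamma}=[\op{(\delta_\Gamma^*)}]^*.
\]
If $\Gamma$ is $\T_p$-integrable, then $\pp\Gamma$ exists and
\[
\pp\Gamma=\cl\co\{\pp{[J_\Gamma(q)]}\mid q\in\rats^d\},\qquad
\delta^*_{\pp\Gamma}=\pp{(\delta_\Gamma^*)},\qquad
\delta_{\pp\Gamma}=[\pp{(\delta_\Gamma^*)}]^*.
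\]
\end{theorem}
\begin{proof}
Let $\bar u$ be a $\T$-integrable selection. After a change on an evanescent set, $\bar u\in\Gamma$ everywhere. Write $J=J_\Gamma$. Since $|J(x)|\le|J(0)|+|x|\le|\bar u|+|x|$, the process $J(w)$ is a $\T$-integrable selection of $\Gamma$ for every bounded $w$.

Let $(u^j)$ enumerate the convex combinations, with rational weights, of the processes $J(q)$, $q\in\rats^d$. These are $\T$-integrable selections whose values are dense in $\Gamma$. By (P4),
\[
G:=\cl\co\{\op{[J(q)]}\mid q\in\rats^d\}=\cl\{\op{u^j}\mid j\ge1\}.
\]
The last expression shows that $G$ is $\O$-measurable. It also shows that $G$ lies in every closed-valued process that contains the projections of the $\T$-integrable selections of $\Gamma$. The support functions $\delta^*_\Gamma(y)=\sup_jy\cdot u^j$ and $\delta_G^*(y)=\sup_jy\cdot\op{u^j}$ are an integrand and an $\O$-integrand, respectively.

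Let $w$ be bounded and optional, and let $u$ be a $\T$-integrable selection of $\Gamma$. Since $w\cdot u\le\delta^*_\Gamma(w)$, we have $w\in\Lambda^\O_{\delta_\Gamma^*}$, and (P1) and (P4) give
\begin{equation}\label{eq:low}
w\cdot\op u\le\op{[\delta^*_\Gamma(w)]}.
\end{equation}
Each component of $J(w)-J(q)$ is at most $|w-q|$ in absolute value. By (P1) and (P4), so is each component of $\op{[J(w)]}-\op{[J(q)]}$. This holds for all $q\in\rats^d$ outside a single evanescent set, so $\op{[J(w)]}\in G$. Applying this to $\nu w$ and using \eqref{eq:supp}, (P2) and (P4), we get
\begin{equation}\label{eq:up}
\op{[\delta^*_\Gamma(w)]}=\sup_\nu\, w\cdot\op{[J(\nu w)]}\le\delta_G^*(w).
\end{equation}

By \eqref{eq:low}, \eqref{eq:up} and Lemma~\ref{lem:cmp}, outside an evanescent set we have $y\cdot\op u\le\delta_G^*(y)$ for all $y$. This means that $\op u\in G$, and thus $G=\op\Gamma$. Taking $u=u^j$ in \eqref{eq:low} shows that \eqref{eq:up} is an equality. Hence $\delta_G^*=\op{(\delta_\Gamma^*)}$ by Theorem~\ref{thm:int} and Lemma~\ref{lem:cmp}. Conjugating both sides gives the last formula.
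\end{proof}

In \cite{kp17}, the theorem on convex-valued processes is deduced from a duality formula for projections of epigraphs \cite[Theorem~17]{kp17}. Here that formula is a corollary. We phrase its first hypothesis as $\T$-integrability of $\epi h$, which means that $h(w)^+$ is real-valued and $\T$-integrable for some $\T$-integrable $w$.

\begin{corollary}
Let $h$ be a convex normal integrand. If $\epi h$ is $\T$-integrable and $h^*(v)^+$ is $\T$-integrable for some optional $v$, then $\op{(\epi h)}=\epi\,[\op{(h^*)}]^*$. If $\epi h$ is $\T_p$-integrable and $h^*(v)^+$ is $\T_p$-integrable for some predictable $v$, then $\pp{(\epi h)}=\epi\,[\pp{(h^*)}]^*$.
\end{corollary}
\begin{proof}
Take $\Gamma=\epi h$ in the preceding proof. For rational $r\ge0$, each $u^j+(0,r)$ is a $\T$-integrable selection of $\Gamma$, so $G+(0,r)\subseteq G$. Being closed and convex, $G$ is thus the epigraph of a convex normal $\O$-integrand $g$. Since $g^*(y)=\delta_G^*(y,-1)$ and $h^*(y)=\delta_\Gamma^*(y,-1)$, Theorem~\ref{thm:convex} gives $g^*=\op{(h^*)}$. In particular, $g^*(v)\le\op{[h^*(v)^+]}<\infty$ by (P1) and (P3). Hence $g$ has an affine minorant, and $g=g^{**}=[\op{(h^*)}]^*$.
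\end{proof}

\end{document}
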